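\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rh}{\mathsf R_h}
\newcommand{\Ph}{\mathsf P_h}
\newcommand{\Ih}{\mathcal I_h}
\newcommand{\Kh}{\mathcal K_h}
\newcommand{\Jh}{\mathcal J_h}
\newcommand{\CR}{\mathcal C_R}
\newcommand{\DR}{\mathbb D_R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The coarse-grained fluctuating Boltzmann equation]
{The Coarse-Grained Fluctuating Boltzmann Equation:\\
Short Proofs of the Large Deviations and Their Continuum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

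\begin{abstract}
We give short proofs of the three main theorems of Z.~Wu on the
coarse-grained Poissonian Boltzmann equation: well-posedness, the path
large-deviation principle on a fixed mesh, and the convergence of the rate
functions to the cutoff Boltzmann action at biased regular paths. The
large-deviation principle is read off from that of unit-rate Poisson
processes by two deterministic lemmas, for deterministic and Poissonian
initial data at once. No stochastic calculus, change of measure or
variational representation is used. In the continuum limit we prescribe
the collision fluxes, so that the recovery sequence solves a linear
equation. This gives errors of first order in the mesh size and requires
only an integrable collision kernel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Boltzmann equation describes the typical evolution of a dilute gas.
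The cost of an atypical evolution is an action with an exponential
Hamiltonian, derived for hard spheres by Bodineau, Gallagher,
Saint-Raymond and Simonella \cite{BGSS}. Wu \cite{Wu} recently proposed a
Boltzmann equation with Poisson collision noise designed to reproduce this
action, together with a rigorous coarse-grained version: a jump process
for the masses of finitely many phase-space cells. The main results of
that work, \cite[Theorems 2.2--2.4]{Wu}, connect this process to the
Boltzmann action. We reprove all three, at full strength, as follows.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{Construction.} The process is obtained in the usual way, by
running independent Poisson processes on state-dependent clocks.
\item \emph{Large deviations on a fixed mesh.} We treat the resulting
equation as a deterministic relation between the Poisson paths and the
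mass path, and carry the large-deviation principle (LDP) across it.
\item \emph{Refinement of the mesh.} One test function bounds the discrete
rate from below, and one linear equation bounds it from above.
\end{enumerate}

Let us fix the kinetic notation. Let $d\geq2$ and $T,R>0$. A collision is a
point $c=(x,v,v_*,\sigma)$ of
$\mathbb T^d\times\R^d\times\R^d\times\mathbb S^{d-1}$, with outgoing
velocities
\[
 v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\sigma,\qquad
 v_*'=\tfrac12(v+v_*)-\tfrac12|v-v_*|\sigma .
\]
Put $\DR=\mathbb T^d\times B_R$, and let $\CR$ be the set of collisions
whose four velocities lie in the ball $B_R$, with the measure
$dc=dx\,dv\,dv_*\,d\sigma$. The kernel
$\mathcal B=\mathcal B(v,v_*,\sigma)$ is any nonnegative function in
$L^1(\CR)$. This includes both the truncated kernels and the regularized
kernels of \cite{Wu}. For functions on $\DR$ we write
$\la f,\varphi\ra=\int_{\DR}f\varphi\,dx\,dv$ and
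\begin{gather*}
 A_f(c)=\tfrac12\mathcal B(v,v_*,\sigma)f(x,v)f(x,v_*),\\
 \Delta\varphi(c)=\varphi(x,v')+\varphi(x,v_*')-\varphi(x,v)-\varphi(x,v_*).
\end{gather*}
The exchange of pre- and post-collisional variables preserves $dc$, so
changing $\varphi$ on a null set changes $\Delta\varphi$ only on a null
set. We ignore such sets throughout.

\subsection{Two difficulties and how they are avoided}

On a fixed mesh, the difficulty is that jump rates vanish when a cell is
empty. Moreover, the rescaled Poisson paths have limits of finite cost
that are not Lipschitz. The limiting time-change equation therefore has no
evident continuous solution map to which the contraction principle could
be applied. We do not need such a map. The upper bound only requires that
limits of solutions be solutions, which follows from the Arzel\`a--Ascoli
theorem because the clocks are uniformly Lipschitz. The lower bound only
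requires uniqueness for a family of Poisson paths rich enough to
approximate every cost. Lipschitz paths form such a family, and for them
uniqueness is Gronwall's lemma. The same two facts show that the rate
function is good.

In the mesh limit, the difficulty is the recovery sequence. In \cite{Wu}
the \emph{multiplier} of the collision rate is discretized. This leads to a
nonlinear discrete Boltzmann equation, whose stability must be proved
uniformly in the mesh, and to a study of the geometry of the collision
channels. We discretize the collision \emph{flux} instead. The collision
term then becomes a known source with no discretization error, and what
remains is linear upwind transport. The cost is bounded by Jensen's
inequality.

\subsection{Related literature}\leavevmode

\medskip
\noindent\emph{Jump processes with vanishing rates.}
The coarse-grained model is a mass-action reaction network, and path LDPs
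for such processes are known. The theory for rates bounded away from zero
is in \cite{SW}. Dupuis, Ramanan and Wu \cite{DRW} treat vanishing rates
through the variational representation of \cite{BDM}, which is also the
method of \cite{Wu}; see \cite{ADE} for reaction networks. Patterson and
Renger \cite{PR} work with fluxes, and use a change of measure after four
successive approximations of the path. Agazzi, Andreis, Patterson and
Renger \cite{AAPR} estimate the probabilities of jump sequences directly.
They also allow the process to start on the boundary, a harder problem
that does not arise here. We use none of these results. The device of
mixing a path with a strictly positive state, used in
Lemma~\ref{lem:approx}, is taken from \cite[Lemma 4.2]{Wu}; see also
\cite{PR}.

\medskip
\noindent\emph{Time changes and contraction principles.}
The time-change representation and its use with Gronwall's lemma are due
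to Kurtz; see \cite[Chapters 6 and 11]{EK}. Stability of deterministic
multiparameter time changes is studied in \cite{CPU}. The idea of deducing
an LDP from that of independent Poisson processes is not new either. The
closest work we know is that of Barbet, MacLaurin and Silverstein
\cite{BMS}, who do so for piecewise deterministic Markov processes by a
change of variables and contraction arguments. Our transfer step is a
set-valued variant of the extended contraction principles of
\cite{PW,Ga}. What we add is the observation that, for this model,
Lemmas~\ref{lem:limit} and~\ref{lem:approx} are all that this route
requires.

\medskip
\noindent\emph{Continuum limits of actions.}
Fluxes are standard variables in kinetic large deviations; see for example
\cite{He}. For discrete-to-continuum limits of related functionals, see
\cite{HMS} and \cite{PME}. The latter also builds recovery sequences by
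discretizing densities and fluxes. Our lower bound in the mesh limit is the
test-function argument of \cite[Section 5]{Wu}, reduced to a single test
function so that no duality theorem for the discrete action is needed.

\subsection{Structure of the paper}
Section~\ref{sec:setup} defines the model and states the three theorems.
They are proved in Sections~\ref{sec:wp}, \ref{sec:ldp}
and~\ref{sec:limit}. From large-deviation theory we use only the
G\"artner--Ellis theorem, the Dawson--G\"artner theorem and the contraction
principle, which are recalled in Section~\ref{sec:ld}. The first two are
applied only to independent Poisson variables and constants.

\section{The coarse-grained model and main results}\label{sec:setup}

Let $\ell(q)=q\log q-q+1$ for $q\geq0$, with $0\log0=0$, and
$\ell(q)=\infty$ for $q<0$. For $j\in\R$ and $b\geq0$ put
\begin{equation}\label{eq:H}
 H(j\,|\,b)=\sup_{\theta\in\R}\bigl\{\theta j-b(e^\theta-1)\bigr\}.
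\end{equation}
Then $H(j\,|\,b)=b\,\ell(j/b)$ for $b>0$, while $H(0\,|\,0)=0$ and
$H(j\,|\,0)=\infty$ for $j\neq0$. The function $H$ is convex, positively
homogeneous of degree one, and smooth on $(0,\infty)^2$.

\subsection{Definition of the model}

Let $h=(h_x,h_v)$ with $h_x^{-1}\in\mathbb N$, and write $|h|=h_x+h_v$.
Divide $\mathbb T^d$ into the grid of cubes of side $h_x$. Divide $B_R$
into finitely many measurable sets of positive measure and diameter at most
$h_v$. The products of these sets are the cells $E_a$, $a\in\Ih$. On
$\R^{\Ih}$ we use the canonical basis $(e_a)$ and the norm
$|m|=\sum_a|m_a|$, which is the total mass when $m\geq0$. Set
\[
 (\Pi_hf)_a=\int_{E_a}f\,dx\,dv,\qquad
 \Rh m=\sum_a\frac{m_a}{|E_a|}\mathbf 1_{E_a},\qquad
 \Ph=\Rh\Pi_h .
\]
Thus $\Ph$ averages over cells. There are two kinds of channels $\kappa$,
each with a jump vector $z_\kappa$ and, for $\eps\geq0$, a rate
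$\beta^\eps_\kappa$ on $\R_{\geq0}^{\Ih}$.

\medskip
\noindent\emph{Transport.} Let $\nu$ range over the $2d$ signed coordinate
vectors of $\R^d$. Put $w_\nu=\Ph[(v\cdot\nu)^+]$, a function of $v$ alone,
and let $a+\nu$ label the cell $E_a+(h_x\nu,0)$. The upwind channel
$(a,\nu)$ has
\[
 z_{(a,\nu)}=e_{a+\nu}-e_a,\qquad
 \beta^\eps_{(a,\nu)}(m)=h_x^{-1}\,w_\nu|_{E_a}\,m_a .
\]

\noindent\emph{Collisions.} For $\gamma=(a,b;a',b')\in\Ih^4$, let
$\mathcal C_\gamma$ be the set of $c\in\CR$ for which $(x,v)$, $(x,v_*)$,
$(x,v')$, $(x,v_*')$ lie in $E_a$, $E_b$, $E_{a'}$, $E_{b'}$ respectively.
These sets partition $\CR$. With
$K_\gamma=(|E_a||E_b|)^{-1}\int_{\mathcal C_\gamma}\mathcal B\,dc$, put
\[
 z_\gamma=e_{a'}+e_{b'}-e_a-e_b,\qquad
 \beta^\eps_\gamma(m)=\tfrac12K_\gamma\,m_a
 \bigl(m_b-\eps\mathbf 1_{\{a=b\}}\bigr)^+ .
\]

These are the coefficients of \cite[Section 2.1]{Wu}. We discard channels
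whose coefficient is zero. The remaining transport and collision channels
form the sets $\mathcal E_h$ and $\Gamma_h$, and
$\Kh=\mathcal E_h\sqcup\Gamma_h$. Every $z_\kappa$ has coordinate sum zero.
Every $\beta_\kappa:=\beta^0_\kappa$ is a positive multiple of a monomial
of degree one or two. Finally, $0\leq\beta^\eps_\kappa\leq\beta_\kappa$,
and $\beta^\eps_\kappa\to\beta_\kappa$ uniformly on bounded sets as
$\eps\to0$.

Let $(N_\kappa)_{\kappa\in\Kh}$ be independent unit-rate Poisson processes.
The coarse-grained Boltzmann equation with mass quantum $\eps>0$ is
\begin{equation}\label{eq:model}
 m^\eps(t)=m^\eps(0)+\eps\sum_{\kappa\in\Kh}z_\kappa\,
 N_\kappa\Bigl(\eps^{-1}\int_0^t\beta^\eps_\kappa(m^\eps(s))\,ds\Bigr).
\end{equation}
A solution is a c\`adl\`ag process in the lattice
$(\eps\mathbb N_0)^{\Ih}$ satisfying \eqref{eq:model}. It is strong if it
is constructed pathwise from $m^\eps(0)$ and the $N_\kappa$.

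\subsection{Main results}

Give $\mathcal D=D([0,T];\R_{\geq0}^{\Ih})$ the Skorokhod $J_1$ topology. A
\emph{flux} for $m\in\mathcal D$ is a nonnegative
$j\in L^1(0,T;\R^{\Kh})$ such that
$m(t)=m(0)+\sum_\kappa z_\kappa\int_0^tj_\kappa\,ds$ for all $t$. Define
\begin{equation}\label{eq:Ih}
 I_h(m)=\inf\Bigl\{\sum_{\kappa\in\Kh}\int_0^T
 H\bigl(j_\kappa\,|\,\beta_\kappa(m)\bigr)\,dt:\
 j\text{ is a flux for }m\Bigr\},
\end{equation}
with $\inf\varnothing=\infty$. A flux of finite cost has the form
$j_\kappa=\beta_\kappa(m)q_\kappa$, and the integrand is then
$\beta_\kappa(m)\ell(q_\kappa)$. So \eqref{eq:Ih} is the control action of
\cite{Wu}.

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $m^\eps(0)$ be a random element of $(\eps\mathbb N_0)^{\Ih}$,
independent of the $N_\kappa$. Then \eqref{eq:model} has a pathwise unique,
nonexplosive strong solution on $[0,\infty)$. Almost surely,
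$m^\eps(t)\geq0$ and $|m^\eps(t)|=|m^\eps(0)|$ for all $t$.
\end{theorem}

Given $\bar m\in(0,\infty)^{\Ih}$, we consider two kinds of initial data,
each with an initial cost $I_{0,h}$.
\begin{itemize}
\item[(D)] $m^\eps(0)$ is deterministic and tends to $\bar m$. Here
$I_{0,h}(\bar m)=0$, and $I_{0,h}=\infty$ elsewhere.
\item[(P)] The variables $m^\eps_a(0)/\eps$ are Poisson with means
$\bar m_a/\eps$, independent of each other and of the $N_\kappa$. Here
$I_{0,h}(\xi)=\sum_aH(\xi_a\,|\,\bar m_a)$.
\end{itemize}
In both cases $I_{0,h}$ is convex and vanishes at $\bar m$. The limit
$\eps\to0$ may be taken along any set of values, for instance along
$\eps^{-1}\in\mathbb N$.

\begin{theorem}[Path LDP on a fixed mesh]\label{thm:ldp}
Fix the mesh and assume \textup{(D)} or \textup{(P)}. Then $m^\eps$
satisfies the LDP on $\mathcal D$ with speed $\eps^{-1}$ and good rate
function
\[
 \Jh(m)=I_{0,h}(m(0))+I_h(m).
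\]
The densities $\Rh m^\eps$ satisfy the LDP on $D([0,T];L^1(\DR))$ with the
good rate function equal to $\Jh(m)$ at $\Rh m$, $m\in\mathcal D$, and
infinite elsewhere.
\end{theorem}

For the last theorem, $R$ and $\mathcal B$ are fixed and the mesh varies.
Let $\mathcal T=C^1([0,T];W^{2,\infty}(\DR))$.

\begin{definition}[Biased regular path]\label{def:biased}
Let $g$ be a $C^1$ function on $[0,T]\times\DR$ with bounded derivatives
and $0<\inf g\leq\sup g<\infty$, such that $\nabla_xg_t$ is Lipschitz on
$\DR$ uniformly in $t$. We call $g$ biased regular if there is
$p\in\mathcal T$ such that, with $q=e^{\Delta p}$,
\begin{equation}\label{eq:biased}
 \la g_t,\varphi\ra-\la g_0,\varphi\ra
 =\int_0^t\la g_s,v\cdot\nabla_x\varphi\ra\,ds
 +\int_0^t\!\!\int_{\CR}A_{g_s}q_s\,\Delta\varphi\,dc\,ds
\end{equation}
for all $t\in[0,T]$ and $\varphi\in C_c^\infty(\mathbb T^d\times\R^d)$.
\end{definition}

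Every biased regular path in the sense of \cite{Wu} has these properties.
Fix a Lipschitz profile $\bar f$ on $\DR$ with $\inf\bar f>0$. The cutoff
Boltzmann rate function is
\[
 I_{\mathcal B}(g)=\int_{\DR}H(g_0\,|\,\bar f)\,dx\,dv
 +\sup_{r\in\mathcal T}\Psi(g,r),
\]
where
\[
 \Psi(g,r)=\la g_T,r_T\ra-\la g_0,r_0\ra
 -\int_0^T\la g,\partial_tr+v\cdot\nabla_xr\ra\,dt
 -\int_0^T\!\!\int_{\CR}A_g(e^{\Delta r}-1)\,dc\,dt .
\]
For $m\in\mathcal D$ put
$d_h(m,g)=\sup_{t\leq T}\|\Rh m(t)-g_t\|_{L^\infty(\DR)}$.

\begin{theorem}[Continuum limit]\label{thm:limit}
Let $g$ be biased regular, and let $\Jh$ be the rate function of case
\textup{(P)} with $\bar m=\Pi_h\bar f$. There are $C,\delta_0>0$,
independent of the mesh, such that the following hold for
$|h|\leq\delta_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m\in\mathcal D$ and $d_h(m,g)\leq\delta_0$, then
$\Jh(m)\geq I_{\mathcal B}(g)-C\bigl(|h|+d_h(m,g)\bigr)$.
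\item There is a $C^1$ path $m^h\in\mathcal D$ with $d_h(m^h,g)\leq C|h|$
and $\Jh(m^h)\leq I_{\mathcal B}(g)+C|h|$.
\end{enumerate}
In particular, as $|h|\to0$, we have
$\liminf\Jh(\widetilde m^h)\geq I_{\mathcal B}(g)$ whenever
$d_h(\widetilde m^h,g)\to0$, and $\Jh(m^h)\to I_{\mathcal B}(g)$.
\end{theorem}

\section{Well-posedness}\label{sec:wp}

This is the classical construction of a Markov chain from Poisson clocks;
compare \cite[Chapter 6]{EK} and \cite[Section 3]{Wu}.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Condition on $m^\eps(0)$ and let $M$ be its mass. If
$\beta^\eps_\kappa(m)>0$ at a lattice point $m$, then each incoming cell of
$\kappa$ holds mass at least $\eps$, and at least $2\eps$ if it occurs
twice. Hence $m+\eps z_\kappa$ is a nonnegative lattice point of the same
mass.

While a solution is at $m$, the argument of $N_\kappa$ in \eqref{eq:model}
grows at speed $\lambda_\kappa=\beta^\eps_\kappa(m)/\eps$. Let
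$\rho_\kappa$ be the distance from this argument to the next jump of
$N_\kappa$. If all $\lambda_\kappa$ vanish, the path stays at $m$.
Otherwise \eqref{eq:model} forces the next event to occur after time
$\min_\kappa\rho_\kappa/\lambda_\kappa$, through the minimizing channel.
Initially the $\rho_\kappa$ are independent standard exponential variables,
so the minimizer is almost surely unique. By lack of memory, the new
$\rho_\kappa$ have the same joint law, conditionally on the history up to
and including this event.

Iteration therefore determines a unique path, which up to any time depends
only on $m^\eps(0)$ and the parts of the $N_\kappa$ already used. It is
nonnegative and has mass $M$. The number of events up to time $t$ is at
most $\sum_\kappa N_\kappa\bigl(t\eps^{-1}\max_{|m|\leq M}
\beta_\kappa(m)\bigr)<\infty$, so there is no explosion.
\end{proof}

\section{The path large-deviation principle on a fixed mesh}
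\label{sec:ldp}

The mesh is fixed in this section. An \emph{input} is a pair
$\omega=(\xi,y)$, where $\xi\in\R_{\geq0}^{\Ih}$ and
$y=(y_\kappa)_{\kappa\in\Kh}$ consists of nondecreasing right-continuous
functions on $[0,\infty)$ with $y_\kappa(0)=0$. An input is determined by
$\xi$ and the values of $y$ at the positive dyadic rationals. The set
$\mathcal W$ of inputs is thus a subset of a countable product of lines,
and we fix a metric inducing the product topology. By monotonicity, if
$(\xi^n,y^n)\to(\xi,y)$ in $\mathcal W$ and $y$ is continuous, then
$y^n\to y$ locally uniformly.

The \emph{cost} of an input is
\[
 S(\omega)=I_{0,h}(\xi)+\sum_\kappa\int_0^\infty\ell(y_\kappa'(u))\,du
\]
if $y$ is locally absolutely continuous, and $S(\omega)=\infty$ otherwise.
For $\eps\geq0$, we say that $\omega$ \emph{$\eps$-drives}
$m\in\mathcal D$ if, for all $t\in[0,T]$,
\begin{equation}\label{eq:drive}
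 m(t)=\xi+\sum_\kappa z_\kappa\,y_\kappa(\tau_\kappa(t)),\qquad
 \tau_\kappa(t)=\int_0^t\beta^\eps_\kappa(m(s))\,ds .
\end{equation}
This implies $|m(t)|=|\xi|$. When $\eps=0$ we simply say that $\omega$
\emph{drives} $m$. Equation \eqref{eq:model} states that the random input
\[
 \omega^\eps=\bigl(m^\eps(0),(\eps N_\kappa(\cdot/\eps))_\kappa\bigr)
\]
$\eps$-drives $m^\eps$.

\subsection{Analysis of the rate function}

The two lemmas of this subsection are deterministic. They compare $\Jh$
with $S$, one in each direction.

\begin{lemma}\label{lem:limit}
Let $\omega=(\xi,y)$ be an input with $S(\omega)<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\omega$ drives $m$, then $\Jh(m)\leq S(\omega)$.
\item Let $0\leq\eps_n\to0$ and $\omega^n\to\omega$, and suppose that
$\omega^n$ $\eps_n$-drives $m^n$. Then a subsequence of $(m^n)$ converges
uniformly to a path driven by $\omega$.
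\end{enumerate}
\end{lemma}

\begin{proof}
(a) The clock $\tau_\kappa$ is nondecreasing and absolutely continuous, so
for every Borel $F\geq0$,
\begin{equation}\label{eq:subst}
 \int_0^tF(\tau_\kappa(s))\,\beta_\kappa(m(s))\,ds
 =\int_0^{\tau_\kappa(t)}F(u)\,du .
\end{equation}
Take a Borel version of $y'_\kappa$ with values in $[0,\infty)$, and put
$j_\kappa=\beta_\kappa(m)\,y_\kappa'\circ\tau_\kappa$. The choice
$F=y'_\kappa$ shows that $j$ is a flux for $m$. The choice
$F=\ell(y'_\kappa)$ shows that its cost is
$\sum_\kappa\int_0^{\tau_\kappa(T)}\ell(y'_\kappa)\,du$. Since $m(0)=\xi$,
this proves (a).

(b) Write $\omega^n=(\xi^n,y^n)$. The masses $|m^n(t)|=|\xi^n|$ are
bounded, so the clocks $\tau^n_\kappa$ are uniformly Lipschitz. Along a
subsequence they converge uniformly to limits $\tau_\kappa$. Since $y$ is
continuous and $y^n\to y$ locally uniformly, $m^n$ converges uniformly to
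$m:=\xi+\sum_\kappa z_\kappa\,y_\kappa\circ\tau_\kappa$. Then
$\beta^{\eps_n}_\kappa(m^n)\to\beta_\kappa(m)$ uniformly, and so
$\tau_\kappa(t)=\int_0^t\beta_\kappa(m)\,ds$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\Jh(m)<\infty$ and $\eta>0$. There is an input $\omega$ that drives
exactly one path $\widetilde m$ and satisfies
\[
 S(\omega)\leq\Jh(m)+\eta,\qquad
 \sup_{t\leq T}|\widetilde m(t)-m(t)|\leq\eta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: a positive path with bounded flux.}
Choose a flux $j$ for $m$ of cost at most $I_h(m)+\eta/2$. For
$0<\delta<1/2$, choose $L_\delta\geq1/\delta$ so large that
\[
 \sum_\kappa|z_\kappa|\int_0^T(j_\kappa-L_\delta)^+\,dt
 \leq\frac\delta2\min_a\bar m_a .
\]
Define
\[
 j^\delta_\kappa=(1-\delta)\min\{j_\kappa,L_\delta\},\qquad
 m^\delta(t)=(1-\delta)m(0)+\delta\bar m
 +\sum_\kappa z_\kappa\int_0^tj^\delta_\kappa\,ds .
\]
The path $m^\delta$ stays within $\frac\delta2\min_a\bar m_a$ of
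$(1-\delta)m+\delta\bar m$. Hence $m^\delta\to m$ uniformly as
$\delta\to0$, and $m^\delta\geq\frac12(m+\delta\bar m)$ in each coordinate.
Since $\beta_\kappa$ is a monomial of degree at most two,
\begin{equation}\label{eq:lowrate}
 \beta_\kappa(m^\delta)\geq\tfrac14\beta_\kappa(m),\qquad
 \beta_\kappa(m^\delta)\geq\tfrac14\beta_\kappa(\delta\bar m)>0 .
\end{equation}

We check that
$H(j^\delta_\kappa\,|\,\beta_\kappa(m^\delta))\to
H(j_\kappa\,|\,\beta_\kappa(m))$ in $L^1(0,T)$. At almost every time with
$\beta_\kappa(m)=0$ we have $j_\kappa=0$, and the left side is
$\beta_\kappa(m^\delta)$, which tends to zero uniformly on this set. At
times with $\beta_\kappa(m)>0$ there is pointwise convergence, and
\eqref{eq:lowrate} gives the integrable bound
\[
 0\leq H\bigl(j^\delta_\kappa\,|\,\beta_\kappa(m^\delta)\bigr)
 \leq j_\kappa\log^+\frac{4j_\kappa}{\beta_\kappa(m)}
 +\beta_\kappa(m^\delta)
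 \leq H\bigl(j_\kappa\,|\,\beta_\kappa(m)\bigr)+3j_\kappa+C,
\]
with $C$ independent of $\delta$. So dominated convergence applies. Also
$I_{0,h}(m^\delta(0))\leq I_{0,h}(m(0))$, because $I_{0,h}$ is convex,
nonnegative and zero at $\bar m$. We can therefore fix $\delta$ such that
$\widetilde m:=m^\delta$ is within $\eta$ of $m$ and
\begin{equation}\label{eq:approxcost}
 I_{0,h}(\widetilde m(0))+\sum_\kappa\int_0^T
 H\bigl(j^\delta_\kappa\,|\,\beta_\kappa(\widetilde m)\bigr)\,dt
 \leq\Jh(m)+\eta .
\end{equation}

\medskip
\noindent\textbf{Step 2: its input.}
By \eqref{eq:lowrate}, the clocks
$\tau_\kappa(t)=\int_0^t\beta_\kappa(\widetilde m)\,ds$ are $C^1$ with
derivative bounded away from zero. Define $y_\kappa$ by
$y_\kappa(\tau_\kappa(t))=\int_0^tj^\delta_\kappa\,ds$, and continue it
with slope one beyond $\tau_\kappa(T)$. Then $\omega=(\widetilde m(0),y)$
drives $\widetilde m$, and
$y'_\kappa\circ\tau_\kappa=j^\delta_\kappa/\beta_\kappa(\widetilde m)$
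almost everywhere. By \eqref{eq:subst} and $\ell(1)=0$, the cost
$S(\omega)$ is the left side of \eqref{eq:approxcost}.

Since $j^\delta$ is bounded, $y$ is Lipschitz. Any path $\widehat m$ driven
by $\omega$ has mass $|\widetilde m(0)|$, and the $\beta_\kappa$ are
Lipschitz on bounded sets. Thus \eqref{eq:drive} gives
$|\widehat m(t)-\widetilde m(t)|\leq
C'\int_0^t|\widehat m-\widetilde m|\,ds$ for some $C'$, and
$\widehat m=\widetilde m$ by Gronwall's lemma.
\end{proof}

\subsection{Large deviations}\label{sec:ld}

All LDPs have speed $\eps^{-1}$. We use three textbook results.
\begin{itemize}[leftmargin=*]
\item \emph{G\"artner--Ellis} \cite[Theorem 2.3.6]{DZ}. Let $X^\eps$ be
random vectors in $\R^k$. If
$\Lambda(\theta)=\lim\eps\log\mathbb E\,e^{\theta\cdot X^\eps/\eps}$
exists and is finite and differentiable on $\R^k$, then $X^\eps$ satisfies
the LDP with good rate function the Legendre transform of $\Lambda$.
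\item \emph{Dawson--G\"artner} \cite[Theorem 4.6.1]{DZ}. Let $X^\eps$ be
random elements of a countable product of lines. Suppose that their
marginals on an increasing, exhaustive sequence of finite sets of
coordinates satisfy LDPs with good rate functions $S_n$. Then $X^\eps$
satisfies the LDP with good rate function $\sup_nS_n$.
\item \emph{Contraction} \cite[Theorem 4.2.1]{DZ}. A continuous map between
Hausdorff spaces carries an LDP with a good rate function to an LDP whose
good rate function is the infimum over preimages.
\end{itemize}

The next lemma is the classical path LDP for Poisson processes; compare
\cite[Section 5.1]{DZ}. We include its standard proof, which is short in
the topology of $\mathcal W$.

\begin{lemma}\label{lem:poisson}
Under \textup{(D)} or \textup{(P)}, $\omega^\eps$ satisfies the LDP on
$\mathcal W$ with good rate function $S$.
\end{lemma}

\begin{proof}
Divide $[0,2^n]$ into intervals of length $2^{-n}$. The coordinates of
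$m^\eps(0)$ and the increments of the $\eps N_\kappa(\cdot/\eps)$ over these
intervals are independent. For an increment,
$\Lambda(\theta)=2^{-n}(e^\theta-1)$. For $m^\eps_a(0)$, we have
$\Lambda(\theta)=\bar m_a\theta$ in case (D) and
$\Lambda(\theta)=\bar m_a(e^\theta-1)$ in case (P). By G\"artner--Ellis and
\eqref{eq:H}, the corresponding marginal of $\omega^\eps$ satisfies the LDP
with good rate function
\[
 S_n(\xi,y)=I_{0,h}(\xi)+\sum_\kappa\int_0^{2^n}
 \ell\bigl(y_\kappa^{(n)}\bigr)\,du,
\]
where the step function $y^{(n)}_\kappa$ equals the difference quotient of
$y_\kappa$ on each interval. By Dawson--G\"artner, $\omega^\eps$ satisfies
the LDP in the product space with good rate function $\sup_nS_n$. Since
$\omega^\eps\in\mathcal W$, it remains to show that this supremum equals
$S$ on $\mathcal W$ and is infinite off $\mathcal W$.

Jensen's inequality gives $S_n\leq S$ on $\mathcal W$. Conversely, suppose
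that $\alpha=\sup_nS_n(\xi,y)$ is finite. Then $\xi\geq0$, and each
$y_\kappa$ is nondecreasing on the dyadic rationals. Let $U$ be a finite
union of dyadic intervals and let $\theta>0$. Since
$\theta q\leq\ell(q)+e^\theta$, the total increment of $y_\kappa$ over $U$
is, for large $n$,
\[
 \int_Uy^{(n)}_\kappa\,du\leq\frac{\alpha+e^\theta|U|}{\theta}.
\]
Choosing first $\theta$ large and then $|U|$ small, we see that $y_\kappa$
extends to an absolutely continuous function. Thus $(\xi,y)\in\mathcal W$
and $y^{(n)}_\kappa\to y'_\kappa$ almost everywhere. Fatou's lemma gives
$S(\xi,y)\leq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Both bounds follow from one observation. Let $W\subset\{S<\infty\}$ be
nonempty and compact, and let $O\subset\mathcal D$ be an open set
containing every path driven by an element of $W$. Then there is
$\delta>0$ such that, for all $\eps<\delta$, almost surely
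\begin{equation}\label{eq:transfer}
 \dist(\omega^\eps,W)<\delta\quad\Longrightarrow\quad m^\eps\in O .
\end{equation}
Indeed, otherwise there are $\eps_n\to0$ and inputs $\omega^n$ with
$\dist(\omega^n,W)\to0$ that $\eps_n$-drive paths $m^n\notin O$. Along a
subsequence, $\omega^n$ converges to an element of $W$. By
Lemma~\ref{lem:limit}(b), a further subsequence of $(m^n)$ converges
uniformly, hence in $\mathcal D$, to a point of $O$. This is impossible
because $O$ is open.

\medskip
\noindent\emph{Upper bound.}
Let $F\subset\mathcal D$ be closed. We may assume that $\inf_F\Jh>0$. Take
$0\leq\alpha<\inf_F\Jh$. The set $W=\{S\leq\alpha\}$ is nonempty and
compact, and by Lemma~\ref{lem:limit}(a) none of its elements drives a path
in $F$. Apply \eqref{eq:transfer} with $O=\mathcal D\setminus F$, and then
Lemma~\ref{lem:poisson}:
\[
 \limsup_{\eps\to0}\eps\log\mathbb P(m^\eps\in F)
 \leq\limsup_{\eps\to0}\eps\log
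 \mathbb P\bigl(\dist(\omega^\eps,W)\geq\delta\bigr)\leq-\alpha .
\]
Now let $\alpha\uparrow\inf_F\Jh$.

\medskip
\noindent\emph{Lower bound.}
Let $O$ be open and let $m\in O$ have $\Jh(m)<\infty$. For small $\eta$,
the only path driven by the input $\omega$ of Lemma~\ref{lem:approx} lies
in $O$. Apply \eqref{eq:transfer} with $W=\{\omega\}$, and then
Lemma~\ref{lem:poisson}:
\[
 \liminf_{\eps\to0}\eps\log\mathbb P(m^\eps\in O)
 \geq\liminf_{\eps\to0}\eps\log
 \mathbb P\bigl(\dist(\omega^\eps,\omega)<\delta\bigr)
 \geq-S(\omega)\geq-\Jh(m)-\eta .
\]
Now let $\eta\downarrow0$.

\medskip
\noindent\emph{Compact level sets.}
Let $\Jh(m^n)\leq\alpha<\infty$. Lemma~\ref{lem:approx} gives inputs
$\omega^n$ with $S(\omega^n)\leq\alpha+1/n$ that drive paths
$\widetilde m^n$ within $1/n$ of $m^n$. Since $S$ is good, a subsequence of
$(\omega^n)$ converges to some $\omega$ with $S(\omega)\leq\alpha$. Apply
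Lemma~\ref{lem:limit} with $\eps_n=0$. Along a further subsequence,
$\widetilde m^n$, and hence $m^n$, converges uniformly to a path $m$ with
$\Jh(m)\leq\alpha$. So $\{\Jh\leq\alpha\}$ is compact.

\medskip
Finally, $\Rh$ is an isometry from $\R^{\Ih}$ into $L^1(\DR)$. It induces a
continuous injection of the path spaces, and the LDP for the densities
follows by contraction.
\end{proof}

\section{The continuum limit of the rate function}\label{sec:limit}

Fix a biased regular path $g$, with $p$ and $q=e^{\Delta p}$ as in
Definition~\ref{def:biased}. In this section, $O(\cdot)$ bounds on
functions refer to the supremum norm and are uniform in $t$. Their
constants depend only on $d$, $T$, $R$, $\|\mathcal B\|_{L^1}$, $\bar f$,
$g$ and $p$. We first evaluate the continuum action, as in
\cite[Proposition 5.3]{Wu}.

\begin{lemma}\label{lem:action}
For every $t\in[0,T]$ and every bounded Borel function $\varphi$ on $\DR$,
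\begin{equation}\label{eq:strong}
 \la\partial_tg+v\cdot\nabla_xg,\varphi\ra
 =\int_{\CR}A_g\,q\,\Delta\varphi\,dc .
\end{equation}
Moreover,
\begin{equation}\label{eq:value}
 \sup_{r\in\mathcal T}\Psi(g,r)=\Psi(g,p)
 =\int_0^T\!\!\int_{\CR}A_g\,\ell(q)\,dc\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The integrands in \eqref{eq:biased} are continuous in time. Differentiating
in $t$ and integrating by parts in $x$ gives \eqref{eq:strong} for smooth
$\varphi$. Each side is the integral of $\varphi$ against a finite signed
measure. These measures therefore coincide, and \eqref{eq:strong} holds for
bounded Borel $\varphi$. Integrating by parts in $\Psi$ and taking
$\varphi=r_t$, we get
\[
 \Psi(g,r)=\int_0^T\!\!\int_{\CR}A_g
 \bigl(q\,\Delta r-e^{\Delta r}+1\bigr)\,dc\,dt .
\]
By \eqref{eq:H} the bracket is at most $\ell(q)$, and it equals $\ell(q)$
when $r=p$.
\end{proof}

Next we write the discrete coefficients as integrals. A \emph{cell
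function} is a function $\varphi$ that is constant on each cell. We
identify it with the vector of its values, so that
$m\cdot\varphi=\la\Rh m,\varphi\ra$. For any function $\varphi$ put
\[
 D_\nu\varphi(x,v)=\frac{\varphi(x+h_x\nu,v)-\varphi(x,v)}{h_x}.
\]
If $f=\Rh m$ and $\varphi$ is a cell function, the definitions give the
exact identities
\begin{align}
 \beta_{(a,\nu)}(m)&=\frac1{h_x}\int_{E_a}w_\nu f\,dx\,dv,
 &z_{(a,\nu)}\cdot\varphi&=h_xD_\nu\varphi\quad\text{on }E_a,
 \label{eq:tr}\\
 \beta_\gamma(m)&=\int_{\mathcal C_\gamma}A_f\,dc,
 &z_\gamma\cdot\varphi&=\Delta\varphi\quad\text{on }\mathcal C_\gamma .
 \label{eq:col}
\end{align}
The sets $\mathcal C_\gamma$ with $\gamma\notin\Gamma_h$ contribute nothing
below, because $\mathcal B$ vanishes almost everywhere on them. Since cells
have diameter $O(|h|)$,
\begin{equation}\label{eq:avg}
 \Ph\psi=\psi+O(|h|)
\end{equation}
for every $\psi$ with Lipschitz constant $O(1)$. The following estimate
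serves both halves of the theorem.

\begin{lemma}\label{lem:upwind}
For $\psi=p_t$ or $\psi=g_t$,
\[
 D_\nu\Ph\psi=\nu\cdot\nabla_x\psi+O(|h|),\qquad
 \sum_\nu w_\nu D_{\pm\nu}\Ph\psi=\pm v\cdot\nabla_x\psi+O(|h|).
\]
\end{lemma}

\begin{proof}
Since $\nabla_x\psi$ is Lipschitz,
$D_\nu\psi=\nu\cdot\nabla_x\psi+O(h_x)$. Translation by $h_x\nu$ permutes
the cells, so $D_\nu$ commutes with $\Ph$. Applying $\Ph$ and using
\eqref{eq:avg} gives the first estimate. The second follows from it,
because $w_\nu=(v\cdot\nu)^+ +O(|h|)$ and $\sum_\nu(v\cdot\nu)^+\nu=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\textbf{Step 1: the initial cost.}
Let $m\in\mathcal D$, put $f=\Rh m$ and $\eta=d_h(m,g)$, and assume that
$\eta\leq\frac12\inf g$. The function $H$ is homogeneous, and Lipschitz on
compact subsets of $(0,\infty)^2$. With \eqref{eq:avg}, this gives
\begin{equation}\label{eq:init}
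 I_{0,h}(m(0))=\int_{\DR}H(f_0\,|\,\Ph\bar f)\,dx\,dv
 =\int_{\DR}H(g_0\,|\,\bar f)\,dx\,dv+O(|h|+\eta).
\end{equation}

\medskip
\noindent\textbf{Step 2: the lower bound.}
Let $m$, $f$, $\eta$ be as in Step 1. If $m$ has no flux, then
$\Jh(m)=\infty$ and (i) holds. Otherwise let $j$ be any flux for $m$, and
put $\varphi_t=\Ph p_t$. Take $\theta=z_\kappa\cdot\varphi_t$ in
\eqref{eq:H}, integrate by parts in time, and use \eqref{eq:tr} and
\eqref{eq:col}:
\begin{align*}
 \sum_\kappa\int_0^TH\bigl(j_\kappa\,|\,\beta_\kappa(m)\bigr)\,dt
 &\geq\int_0^T\Bigl[\dot m\cdot\varphi
 -\sum_\kappa\beta_\kappa(m)\bigl(e^{z_\kappa\cdot\varphi}-1\bigr)\Bigr]dt\\
 &=\la f_T,p_T\ra-\la f_0,p_0\ra
 -\int_0^T\Bigl\la f,\ \partial_tp
 +\sum_\nu w_\nu\frac{e^{h_xD_\nu\varphi}-1}{h_x}\Bigr\ra dt\\
 &\qquad-\int_0^T\!\!\int_{\CR}A_f\bigl(e^{\Delta\varphi}-1\bigr)\,dc\,dt .
\end{align*}
By Lemma~\ref{lem:upwind}, $D_\nu\varphi=O(1)$, and the sum over $\nu$
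equals
\[
 \sum_\nu w_\nu D_\nu\varphi+O(h_x)=v\cdot\nabla_xp+O(|h|).
\]
Also $\Delta\varphi=\Delta p+O(|h|)$ and $f=g+O(\eta)$, and $\mathcal B$ is
integrable. The lower bound above is therefore $\Psi(g,p)+O(|h|+\eta)$. It
does not depend on $j$, so it bounds $I_h(m)$. Together with
\eqref{eq:value} and \eqref{eq:init}, this proves (i).

\medskip
\noindent\textbf{Step 3: the recovery path.}
Give each collision channel the flux that the continuum path sends through
it:
\[
 j_\gamma(t)=\int_{\mathcal C_\gamma}A_{g_t}\,q_t\,dc,
 \qquad\gamma\in\Gamma_h .
\]
By \eqref{eq:col}, and \eqref{eq:strong} with $\varphi=\mathbf 1_{E_a}$,
\begin{equation}\label{eq:source}
 \sum_{\gamma\in\Gamma_h}j_\gamma z_\gamma
 =\Pi_h(\partial_tg+v\cdot\nabla_xg).
\end{equation}
The transport rates are linear in $m$, and so extend to $\R^{\Ih}$. Let
$m^h$ be the $C^1$ solution of the linear equation
\begin{equation}\label{eq:linear}
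 \dot m^h=\sum_{\kappa\in\mathcal E_h}\beta_\kappa(m^h)z_\kappa
 +\sum_{\gamma\in\Gamma_h}j_\gamma z_\gamma,\qquad m^h(0)=\Pi_hg_0,
\end{equation}
and put $f=\Rh m^h$.

The adjoint of $D_\nu$ is $D_{-\nu}$, and $w_\nu$ does not depend on $x$.
So by \eqref{eq:tr}, $\Rh$ maps the first sum in \eqref{eq:linear} to
$\mathcal L_hf$, where $\mathcal L_h=\sum_\nu w_\nu D_{-\nu}$. In view of
\eqref{eq:source}, the error $u=f-\Ph g$ satisfies
\[
 \partial_tu=\mathcal L_hu+\zeta,\qquad u_0=0,\qquad
 \zeta:=\mathcal L_h\Ph g+\Ph(v\cdot\nabla_xg).
\]
Lemma~\ref{lem:upwind} and \eqref{eq:avg} give $\zeta=O(|h|)$. On cell
functions, $\mathcal L_h$ is a matrix with nonnegative off-diagonal entries
that annihilates constants. Hence $e^{t\mathcal L_h}$ is a stochastic
matrix and does not increase the supremum norm. It follows that
\[
 u_t=\int_0^te^{(t-s)\mathcal L_h}\zeta_s\,ds=O(|h|),
\]
and so $d_h(m^h,g)=O(|h|)$ by \eqref{eq:avg}. For small $|h|$ this is at
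most $\frac12\inf g$. Then $m^h$ is positive, and Step 1 applies to it.

\medskip
\noindent\textbf{Step 4: its cost.}
On transport channels put $j_\kappa=\beta_\kappa(m^h)$, which costs
nothing. By \eqref{eq:linear}, $j$ is then a flux for $m^h$. On a collision
channel, moving the supremum in \eqref{eq:H} inside the integral gives
Jensen's inequality in the form
\[
 H\bigl(j_\gamma\,|\,\beta_\gamma(m^h)\bigr)
 =H\Bigl(\int_{\mathcal C_\gamma}A_gq\,dc\,\Big|
 \int_{\mathcal C_\gamma}A_f\,dc\Bigr)
 \leq\int_{\mathcal C_\gamma}H(A_gq\,|\,A_f)\,dc .
\]
Write $g_*=g(x,v_*)$ and $f_*=f(x,v_*)$. The functions $gg_*q$, $gg_*$ and
$ff_*$ take values in a fixed compact subset of $(0,\infty)$, and
$ff_*=gg_*+O(|h|)$. Summing over $\gamma$ and using the homogeneity of $H$,
we obtain
\[
 I_h(m^h)\leq\frac12\int_0^T\!\!\int_{\CR}\mathcal B\,
 H(gg_*q\,|\,ff_*)\,dc\,dt
 =\int_0^T\!\!\int_{\CR}A_g\,\ell(q)\,dc\,dt+O(|h|).
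\]
Together with \eqref{eq:value} and \eqref{eq:init}, this proves (ii). The
two limits in the theorem follow from (i) and (ii).
\end{proof}

\begin{remark}
In \cite[Section 5]{Wu} the kernel is bounded, Lipschitz, compactly
supported and invariant under the collision symmetries, and the mesh is
quasi-uniform. None of this was needed above, because we never estimate the
discrete collision operator: it enters the recovery path only through the
identity \eqref{eq:source}. As in \cite{Wu}, the velocity cutoff stays
fixed and the convergence is asserted only at biased regular paths.
\end{remark}

\end{document}
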